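\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{{\rm ul}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Nonlinear Stability of Non-Periodic Planar Patterns in Gradient Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dynamics near stationary patterns of translation invariant gradient systems, such as the Swift--Hohenberg equation. For periodic patterns, diffusive spectral stability is known to imply nonlinear stability. The proofs rest on the Bloch transform, however, and do not apply to planar patterns containing defects, interfaces or disorder. We show that in dimensions one and two no periodicity is needed. If the second variation of the energy controls the strain, then the pattern is nonlinearly stable to all small bounded perturbations, and nearby solutions converge at an algebraic rate to a slowly varying deformation of it. The restriction on the dimension is sharp: for every $d\geq3$ we construct a pattern which satisfies the same hypotheses and for which the stability estimate fails. Stability to small perturbations in $L^2\cap L^\infty$ holds in all dimensions.
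\end{abstract}

\section{Introduction}\label{S:intro}

This paper concerns the stability of stationary patterns in gradient systems of the form
\begin{equation}\label{e:pde}
u_t+Au+\nabla F(u)=0,\qquad x\in\R^d,\quad t>0,\quad u\in\R^n.
\end{equation}
Here $F\in C^\infty(\R^n)$, and $A=\sum_{|\alpha|\leq 2m}A_\alpha\partial^\alpha$ is a formally self-adjoint operator of order $2m\geq2$ with real constant coefficients and positive definite principal symbol. This class contains the gradient reaction-diffusion systems as well as the Swift--Hohenberg equation, $A=(1+\Delta)^2$, which is a standard model for convection and other pattern forming instabilities \cite{CH}. Extended patterns are rarely perfect lattices. They contain vacancies, grain boundaries and frozen disorder, and it is such states that we wish to treat. Accordingly, we assume only that the pattern fills space and varies in every direction.

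\begin{assumption}\label{a:exist}
The function $U\in L^\infty(\R^d;\R^n)$ is a stationary solution of \eqref{e:pde}, and there exist $\ell,\kappa>0$ such that
\[
\int_Q|a\cdot\nabla U|^2\,dx\geq\kappa|a|^2
\]
for every $a\in\R^d$ and every cube $Q$ of side $\ell$. Here $a\cdot\nabla U=\sum_ja_j\partial_jU$.
\end{assumption}

\begin{remark}
Rescaling $x$ preserves the form of \eqref{e:pde}, so we take $\ell=1$ throughout. By elliptic regularity, $U$ is smooth and all of its derivatives are bounded.
\end{remark}

The linearization of \eqref{e:pde} about $U$ is $v_t+Lv=0$, where
\[
L:=A+\nabla^2F(U)
\]
is self-adjoint on $L^2(\R^d)$ with domain $H^{2m}(\R^d)$. Translation invariance gives
\begin{equation}\label{e:ker}
L(a\cdot\nabla U)=0\qquad\text{for all }a\in\R^d.
\end{equation}
Slowly varying displacements $\phi(x)\cdot\nabla U$ therefore cost arbitrarily little energy, and $L$ has no spectral gap. The natural stability requirement is that displacements are penalized through their strain $\nabla\phi$, and all other perturbations through their size.

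\begin{definition}\label{d:stab}
The pattern $U$ is said to be \emph{elastically stable} if there is a $\kappa>0$ such that for every $v\in C_c^\infty(\R^d;\R^n)$ there exists $\phi\in H^1(\R^d;\R^d)$ with
\begin{equation}\label{e:elastic}
\langle Lv,v\rangle_{L^2}\geq\kappa\left(\|v-\phi\cdot\nabla U\|_{L^2}^2+\|\nabla\phi\|_{L^2}^2\right).
\end{equation}
\end{definition}

This is the continuum counterpart of the strong stability condition used in the atomistic theory of crystal defects \cite{EOS}. For periodic $U$ it follows from the usual diffusive spectral stability conditions: see Lemma \ref{l:periodic}. Explicit non-periodic examples, in the plane and in higher dimensions, are given in Lemma \ref{l:example}.

For periodic patterns, the passage from linear to nonlinear stability has a long history. On the line it goes back to \cite{CEE,Sch}, and the spatio-temporal phase modulations of \cite{DSSS} led to a detailed theory \cite{SSSU,JNRZ}. Perturbations which are merely bounded were treated in \cite{HRS,dR}, and estimates for $NT$-periodic perturbations of $T$-periodic waves, uniform in $N$, were obtained in \cite{JP}. In the plane, nonlinear stability is known for rolls \cite{Uec} and for doubly periodic waves \cite{MR,RW}, under localization conditions on the perturbation. All of these works use Fourier or Bloch analysis. Some one-dimensional defects can be handled by ODE methods \cite{BNSZ}, but, as emphasized in \cite{MR}, such methods are not available for genuinely planar patterns. To our knowledge, it has remained open whether linear stability implies nonlinear stability for a general non-periodic pattern in any dimension $d\geq2$. Our main result answers this question in the plane.

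\begin{theorem}[Uniform Modulational Stability]\label{T:main}
Let $d\in\{1,2\}$, and suppose that $U$ satisfies Assumption \ref{a:exist} and is elastically stable. There exist $\eps,C>0$ and $\mu\in(0,1/2]$ such that, whenever
\[
E_0:=\|u_0-U\|_{L^\infty}<\eps,
\]
the solution $u$ of \eqref{e:pde} with $u(0)=u_0$ exists globally in time, and for each $t\geq0$ there is a smooth map $\phi(\cdot,t):\R^d\to\R^d$ satisfying
\begin{align}
\|u(t)-U\|_{L^\infty}+\|\phi(t)\|_{L^\infty}&\leq CE_0,\label{e:main1}\\
\|u(\cdot-\phi(\cdot,t),t)-U\|_{L^\infty}+\|\nabla\phi(t)\|_{L^\infty}&\leq CE_0(1+t)^{-\mu/2},\label{e:main2}\\
|\phi(x,t)-\phi(x',t)|&\leq CE_0\left(\frac{|x-x'|}{\sqrt{1+t}}\right)^{\mu}\qquad(x,x'\in\R^d).\label{e:main3}
\end{align}
The constants $\eps$, $C$ and $\mu$ depend only on the equation, on $\kappa$, and on an upper bound for $\|U\|_{L^\infty}$.
\end{theorem}

Since the constants do not depend on the arrangement of the pattern, they are in particular independent of any period it may have. This gives the following consequence, which applies both to subharmonic perturbations of a fixed lattice and to large supercells containing defects.

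\begin{corollary}[Uniformity in the Period]\label{c:periodic}
In Theorem \ref{T:main}, suppose that $U$ and $u_0$ are periodic with respect to a lattice having a fundamental domain of diameter at most $N$, where $N\geq1$. Then there is a $c_\infty\in\R^d$ with $|c_\infty|\leq CE_0$ such that
\[
\|u(\cdot-c_\infty,t)-U\|_{L^\infty}\leq CE_0e^{-\theta t/N^2}\qquad(t\geq0),
\]
where $C,\theta>0$, as well as $\eps$, are independent of the lattice and of $N$.
\end{corollary}

Our next two results describe the situation in higher dimensions.

\begin{theorem}[Localized Perturbations]\label{T:L2}
Let $d\geq1$, and suppose that $U$ satisfies Assumption \ref{a:exist} and is elastically stable. If $E_0:=\|u_0-U\|_{L^2\cap L^\infty}$ is sufficiently small, then $u$ exists globally in time, $\|u(t)-U\|_{L^2\cap L^\infty}\leq CE_0$ for all $t\geq0$, and $\|u(t)-U\|_{L^\infty}\to0$ as $t\to\infty$.
\end{theorem}

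\begin{theorem}[Sharpness of the Dimension]\label{T:counter}
For every $d\geq3$ there exist a system \eqref{e:pde} with $m=1$ and an elastically stable pattern $U$ satisfying Assumption \ref{a:exist} such that
\[
\sup_{t>0}\ \sup_{0\neq h\in C_c^\infty}\frac{\|e^{-tL}h\|_{L^\infty}}{\|h\|_{L^\infty}}=\infty.
\]
Consequently, there are no constants $\eps,C>0$ for which \eqref{e:main1} holds.
\end{theorem}

Two difficulties arise in the proof of Theorem \ref{T:main}. The first is linear. Without a Bloch transform one cannot separate the critical part of $e^{-tL}$ by a cutoff in frequency. We work in physical space instead, measuring on each scale the distance of a solution from the translational modes \eqref{e:ker}. On large scales $L$ then behaves like an elliptic system with bounded measurable coefficients. For such systems in the plane, Widman's hole filling argument \cite{Wid} gives H\"older continuity, and Gaussian heat kernel bounds are known \cite{AMT,Kim}. We adapt these ideas, together with the exponential weights of Davies \cite{Dav95}, to the operator $L$. In higher dimensions H\"older continuity fails by De Giorgi's example \cite{DG}, which is also known to obstruct $L^\infty$ bounds on semigroups \cite{Dav97}. Theorem \ref{T:counter} is proved by realizing a version of that example inside a translation invariant equation.

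The second difficulty is nonlinear. The exponent $\mu$ may be small, so that terms quadratic in the strain are only known to decay like $t^{-\mu}$. This is far too slow for an iteration based on pointwise decay rates. We control these terms instead by their space-time averages over all parabolic cylinders, in the spirit of Koch--Tataru \cite{KT} and Koch--Lamm \cite{KL}. Further, we apply the phase modulation of \cite{DSSS,JNRZ} to the time-one map rather than to the equation, which avoids any loss of derivatives.

\begin{remark}
For periodic patterns, the works cited above also cover non-gradient systems and give sharper decay rates than \eqref{e:main2}. Verifying \eqref{e:elastic} for a particular defect in a particular equation is a linear problem, which we address only for the examples of Section \ref{S:counter}. Finally, Theorem \ref{T:counter} excludes a bound which is linear in $E_0$. We do not decide whether Lyapunov stability in $L^\infty$, with a weaker modulus of continuity, can also fail.
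\end{remark}

The paper is organized as follows. Section \ref{S:prelim} introduces the local norms and collects short time estimates. Section \ref{S:lin} contains the linear theory. In Section \ref{S:nonlinear} we decompose the perturbed solution, establish a nonlinear damping estimate, and prove Theorems \ref{T:main} and \ref{T:L2} and Corollary \ref{c:periodic}. Theorem \ref{T:counter} is proved in Section \ref{S:counter}, and the perturbation equations are derived in Appendix \ref{A:pert}.

\section{Preliminaries}\label{S:prelim}

Until the end of Section \ref{S:nonlinear}, and in Appendix \ref{A:pert}, $U$ satisfies Assumption \ref{a:exist} and is elastically stable (except in Lemma \ref{l:periodic}, where this is the conclusion). We write $f\lesssim g$ if $f\leq Cg$ with $C$ depending only on the quantities listed in Theorem \ref{T:main}, and we set $S:=e^{-L}$.

\subsection{Local Norms \& Translational Modes}

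The letters $y,z$ denote points of $\Z^d$, and $|y-z|$ is their distance in the maximum norm. We call $y$ and $z$ neighbors if $|y-z|\leq1$. Let
\[
Q_z:=z+[0,1)^d,\qquad B_r(z):=\{y\in\Z^d:|y-z|\leq r\},\qquad Q_z^*:=\bigcup_{y\in B_1(z)}Q_y,
\]
and, for $v\in L^2_{\rm loc}$ and $X\subset\Z^d$, put
\[
|v|_z:=\|v\|_{L^2(Q_z)},\qquad\|v\|_\ul:=\sup_z|v|_z,\qquad\|v\|_X^2:=\sum_{z\in X}|v|_z^2.
\]
The local distance from $v$ to the translational modes is
\[
D_z(v):=\min_{a\in\R^d}\|v-a\cdot\nabla U\|_{L^2(Q_z^*)},
\]
and we denote the minimizer by $a_z(v)$. Taking for $a$ the mean of $\phi$ over $Q_z^*$, and using Poincar\'e's inequality and density, we obtain from \eqref{e:elastic} that
\begin{equation}\label{e:coercive}
\sum_zD_z(v)^2\lesssim\langle Lv,v\rangle\qquad\text{for all }v\in H^{2m}.
\end{equation}
In particular, $L\geq0$. Assumption \ref{a:exist} gives
\begin{equation}\label{e:neighbor}
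|a_y(v)-a_z(v)|\lesssim D_y(v)+D_z(v)\qquad\text{if }|y-z|\leq1.
\end{equation}
We will use the localized sums
\[
G_z(h):=\sum_ye^{-2|y-z|}|h|_y^2,\qquad H_z(v):=\sum_ye^{-|y-z|}D_y(v)^2.
\]
Suppose that $g_y,\delta_y\geq0$, and that each $g_y$ is bounded by a constant times the sum of $\delta$ along a shortest chain of neighbors from $z$ to $y$. Then $g_y^2\lesssim(1+|y-z|)\sum_{|y'-z|\leq|y-z|}\delta_{y'}^2$, and hence
\begin{equation}\label{e:path}
\sum_ye^{-2|y-z|}g_y^2\lesssim\sum_ye^{-|y-z|}\delta_y^2.
\end{equation}
Together with \eqref{e:neighbor}, this yields
\begin{equation}\label{e:GH}
G_z\big(v-a_z(v)\cdot\nabla U\big)\lesssim H_z(v).
\end{equation}

For integers $r\geq1$, the oscillation of $v$ on scale $r$ is measured by the seminorms
\[
\osc_r(v;z):=\min_{a\in\R^d}\max_{y\in B_r(z)}|v-a\cdot\nabla U|_y,\qquad[v]_r:=\sup_z\osc_r(v;z).
\]
Clearly $D_z(v)\lesssim[v]_1\leq[v]_r\leq\|v\|_\ul$. By Assumption \ref{a:exist}, the minimizers associated with two centers at distance at most $r$ differ by $\mathcal O([v]_r)$. Thus, if $a$ attains $\osc_r(v;z)$, then
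\begin{equation}\label{e:chain}
|a|\lesssim\|v\|_\ul\quad\text{and}\quad|v-a\cdot\nabla U|_y\lesssim\left(1+\frac{|y-z|}{r}\right)[v]_r\quad\text{for all }y.
\end{equation}

\subsection{Short Time Estimates}

If $V(x,t)$ is a bounded matrix, the fundamental solution $\Gamma$ of $\partial_t+A+V$ satisfies
\begin{equation}\label{e:Gamma}
|\nabla_x^j\Gamma(x,t;x',s)|\lesssim(t-s)^{-\frac{d+j}{2m}}\exp\left(-c\left(\frac{|x-x'|^{2m}}{t-s}\right)^{\frac1{2m-1}}\right),\qquad j=0,1,
\end{equation}
for $0<t-s\leq2$, with constants depending on $\|V\|_{L^\infty}$. This is classical for $V=0$ \cite{Eid}, and it follows in general by iterating Duhamel's formula. Note that the decay in \eqref{e:Gamma} is faster than any exponential.

\begin{lemma}\label{l:short}
Let $h(t)=e^{-tL}h(0)$, or let $h=u-U$, where $u$ solves \eqref{e:pde} and $\|h(0)\|_{L^\infty}$ is sufficiently small. Then $h$ exists on $[0,2]$, $\|h(t)\|_{L^\infty}\lesssim\|h(0)\|_{L^\infty}$ there, and
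\begin{equation}\label{e:short}
|h(t)|_z^2\lesssim G_z(h(0))\quad(0\leq t\leq2),\qquad\|h(t)\|_{W^{1,\infty}(Q_z)}^2\lesssim G_z(h(0))\quad(\tfrac12\leq t\leq2).
\end{equation}
In the second case, moreover,
\begin{equation}\label{e:quad}
\|h(1)-Sh(0)\|_{L^\infty(Q_z)}\lesssim G_z(h(0)).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $h_t+Ah+Vh=0$. In the second case $V=\int_0^1\nabla^2F(U+sh)\,ds$, which is bounded as long as $|h|\leq1$. The $L^\infty$ bound, and with it existence, follows from \eqref{e:Gamma}. So does \eqref{e:short}, by the Young and Cauchy--Schwarz inequalities.

For \eqref{e:quad}, write $h(1)-Sh(0)=\int_0^1e^{-(1-\tau)L}f(\tau)\,d\tau$ with $|f|\lesssim|h|^2$. By \eqref{e:short}, $f(\tau)$ is $\mathcal O(G_y(h(0)))$ in $L^1(Q_y)$ for $\tau\leq1/2$, and in $L^\infty(Q_y)$ for $\tau\geq1/2$. Hence \eqref{e:Gamma} bounds the integral on $Q_z$ by a multiple of $\sum_ye^{-3|y-z|}G_y(h(0))\lesssim G_z(h(0))$.
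\end{proof}

Since $e^{-\tau L}$ fixes the modes $a\cdot\nabla U$, we deduce from \eqref{e:GH} and \eqref{e:short} that
\begin{equation}\label{e:Dshort}
D_z(e^{-\tau L}v)^2\lesssim H_z(v),\qquad0\leq\tau\leq1.
\end{equation}

\subsection{Relation to Diffusive Spectral Stability}

The following lemma is not used in the proofs of the theorems. It shows that Definition \ref{d:stab} extends the standard hypothesis of the periodic theory.

\begin{lemma}\label{l:periodic}
Let $U$ be a stationary solution which is periodic with respect to a lattice of full rank, and let $L_\xi=e^{-i\xi\cdot x}Le^{i\xi\cdot x}$ be the associated Bloch operators. Suppose that $\partial_1U,\ldots,\partial_dU$ form a basis of $\ker L_0$, and that $L_\xi\geq\theta|\xi|^2$ on the Brillouin zone for some $\theta>0$. Then $U$ satisfies Assumption \ref{a:exist} and is elastically stable.
\end{lemma}

\begin{proof}
Assumption \ref{a:exist} holds as soon as every cube of side $\ell$ contains a period cell. Let $q_\xi\geq0$ be the quadratic form of $L_\xi$, and split the Bloch transform of $v$ as $v_\xi=a(\xi)\cdot\nabla U+w_\xi$ with $w_\xi\perp\ker L_0$. We claim that
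\[
|\xi|^2|a(\xi)|^2+\|w_\xi\|^2\lesssim q_\xi(v_\xi).
\]
The bound on the first term, and the whole claim for $\xi$ away from zero, follow from $L_\xi\geq\theta|\xi|^2$. For small $\xi$ we have $\|w_\xi\|^2\lesssim q_\xi(w_\xi)$, by perturbation from $\xi=0$. Also $q_\xi(a\cdot\nabla U)\lesssim|\xi|^2|a|^2$, since the left side is smooth, non-negative and vanishes at $\xi=0$. The claim now follows from $q_\xi(w_\xi)\leq2q_\xi(v_\xi)+2q_\xi(a(\xi)\cdot\nabla U)$. By Parseval's identity, \eqref{e:elastic} holds with $\phi(x)=\Re\int e^{i\xi\cdot x}a(\xi)\,d\xi$, the integral being over the Brillouin zone.
\end{proof}

\section{Large-Scale Linear Estimates}\label{S:lin}

In this section we show that, when $d\leq2$, the semigroup $e^{-tL}$ obeys heat kernel bounds and is H\"older continuous modulo the translational modes.

Our starting point is the IMS localization formula. For a smooth real function $\chi$, the symmetry of $L$ gives
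\[
\langle L(\chi v),\chi v\rangle=\langle Lv,\chi^2v\rangle+\mathcal E,\qquad\mathcal E=-\tfrac12\big\langle[[A,\chi],\chi]v,v\big\rangle.
\]
The double commutator has order at most $2m-2$, and each of its coefficients is a sum of products of two differentiated factors $\chi$. Integrating by parts, we find
\begin{equation}\label{e:IMS}
|\mathcal E|\lesssim\int\Big(\sum_{1\leq|\beta|\leq2m}|\partial^\beta\chi|\Big)^2\sum_{|\alpha|\leq m-1}|\partial^\alpha v|^2\,dx.
\end{equation}
For $z\in\Z^d$ and $1\leq r\leq\infty$, we introduce the weights
\begin{equation}\label{e:weight}
\chi(x):=\exp\left(-\frac1{8d}\sqrt{1+\frac{|x-z|^2}{r^2}}\right),\qquad w_y:=\chi(y)^2.
\end{equation}
When $r=\infty$ the weight is constant, and we apply it only to functions in $L^2$. Since $w_y\leq e^{|y-y'|/4}w_{y'}$, we have
\begin{equation}\label{e:wH}
\sum_yw_yH_y(v)\lesssim\sum_yw_yD_y(v)^2.
\end{equation}

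\begin{lemma}[Weighted Energy Estimates]\label{l:weighted}
Let $d\geq1$. There exist $C,\kappa_1>0$ such that, for all weights \eqref{e:weight} and all $g$ with $\|g\|_\ul<\infty$,
\begin{gather}
\|\chi e^{-tL}g\|_{L^2}^2\leq e^{Ct/r^2}\|\chi g\|_{L^2}^2\qquad(t\geq0),\label{e:davies}\\
\|\chi Sg\|_{L^2}^2+\kappa_1\sum_yw_yD_y(Sg)^2\leq(1+Cr^{-2})\|\chi g\|_{L^2}^2.\label{e:onestep}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=e^{-tL}g$. Since $|\partial^\beta\chi|\lesssim\chi/r$ for $1\leq|\beta|\leq2m$, the estimate \eqref{e:IMS}, interpolation and G\aa rding's inequality give
\[
|\mathcal E|\leq Cr^{-2}\|\chi v\|_{H^{m-1}}^2\leq\tfrac12\langle L(\chi v),\chi v\rangle+Cr^{-2}\|\chi v\|_{L^2}^2.
\]
Therefore
\begin{equation}\label{e:diffineq}
\frac d{dt}\|\chi v\|_{L^2}^2+\langle L(\chi v),\chi v\rangle\leq Cr^{-2}\|\chi v\|_{L^2}^2,
\end{equation}
which implies \eqref{e:davies}. Next, $|\chi-\chi(y)|\lesssim\chi/r$ on $Q_y^*$, so that
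\[
w_yD_y(v)^2\lesssim D_y(\chi v)^2+r^{-2}\|\chi v\|_{L^2(Q_y^*)}^2.
\]
Writing $Sg=e^{-(1-t)L}v(t)$ and using \eqref{e:Dshort}, \eqref{e:wH} and \eqref{e:coercive}, we obtain for $0<t<1$
\[
\sum_yw_yD_y(Sg)^2\lesssim\sum_yw_yD_y(v(t))^2\lesssim\langle L(\chi v),\chi v\rangle+r^{-2}\|\chi v\|_{L^2}^2.
\]
Inserting this into \eqref{e:diffineq} and integrating over $(0,1)$ yields \eqref{e:onestep}.
\end{proof}

The restriction on the dimension enters only through the next lemma.

\begin{lemma}[Large-Scale H\"older Estimate]\label{l:holder}
Let $d\leq2$. There is a $\mu\in(0,1/2]$ such that, for all $h\in H^{2m}$, $z\in\Z^d$ and integers $1\leq r\leq R$,
\[
|h|_z+(R/r)^\mu\osc_r(h;z)\lesssim K:=R^{-d/2}\left(\|h\|_{B_{10R}(z)}+R^2\|Lh\|_{B_{10R}(z)}\right).
\]
\end{lemma}

\begin{proof}
Write $\mathcal D(X)=\sum_{y'\in X}D_{y'}(h)^2$ and $a_{y'}=a_{y'}(h)$. Fix $y\in B_R(z)$, and abbreviate $B_r=B_r(y)$ and $\mathcal A_r=B_{4r}\setminus B_r$. We first show that
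\begin{equation}\label{e:morrey}
r^{2-d}\,\mathcal D(B_r)\lesssim(r/R)^{2\mu}K^2\qquad\text{for all integers }1\leq r\leq2R.
\end{equation}

Choose a cutoff $\chi$ which equals one on the cubes indexed by $B_{2r}$, is supported in those indexed by $B_{3r}$, and has derivatives of size $\mathcal O(1/r)$. For $a\in\R^d$, let $g=h-a\cdot\nabla U$, so that $Lg=Lh$ and $D_{y'}(\chi g)=D_{y'}(h)$ for $y'\in B_r$. We apply \eqref{e:coercive} to $\chi g$, and then use \eqref{e:IMS} and the interior estimate
\[
\|g\|_{H^m(Q_{y'})}\lesssim\|g\|_{L^2(Q_{y'}^*)}+\|Lg\|_{L^2(Q_{y'}^*)}.
\]
This gives the Caccioppoli inequality
\begin{equation}\label{e:cacc}
\mathcal D(B_r)\lesssim r^{-2}\|g\|_{\mathcal A_r}^2+\|Lh\|_{B_{4r}}\|g\|_{B_{4r}}+\|Lh\|_{B_{4r}}^2.
\end{equation}
With $a=0$ and $r=2R$ we get $\mathcal D(B_{2R})\lesssim R^{d-2}K^2$. If $d=1$, this already implies \eqref{e:morrey} with $\mu=1/2$.

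If $d=2$, take for $a$ the mean of $a_{y'}$ over $\mathcal A_r$. The discrete Poincar\'e inequality holds with constant $\mathcal O(r^2)$ both on the square $B_{4r}$ and on the square annulus $\mathcal A_r$, which fills a fixed fraction of it. By \eqref{e:neighbor}, therefore,
\[
\|g\|_{\mathcal A_r}^2\lesssim r^2\mathcal D(\mathcal A_r)\quad\text{and}\quad\|g\|_{B_{4r}}^2\lesssim r^2\mathcal D(B_{4r}).
\]
For $4r\leq2R$ we have $\|Lh\|_{B_{4r}}\leq K/R$, and \eqref{e:cacc} becomes
\[
\mathcal D(B_r)\leq C_1\big(\mathcal D(B_{4r})-\mathcal D(B_r)\big)+\tfrac12\mathcal D(B_{4r})+C(r/R)^2K^2.
\]
Hence
\[
\mathcal D(B_r)\leq\vartheta\,\mathcal D(B_{4r})+C(r/R)^2K^2,\qquad\vartheta:=\frac{C_1+1/2}{C_1+1}<1.
\]
Choosing $\mu\in(0,1/2]$ with $16^{-\mu}>\vartheta$ and iterating, we obtain \eqref{e:morrey}.

Now let $\bar a(y,r)$ be the mean of $a_{y'}$ over $B_r(y)$. By Poincar\'e's inequality and \eqref{e:morrey}, the mean of $a_{y'}$ over any subset of $B_r(y)$ with $\gtrsim r^d$ elements differs from $\bar a(y,r)$ by $\mathcal O((r/R)^\mu K)$. Summing over dyadic radii gives $|a_y-\bar a(y,r)|\lesssim(r/R)^\mu K$. If $r\leq R$ and $y\in B_r(z)$, then $B_r(z)\subset B_{2r}(y)$, and so $|a_y-\bar a(z,r)|\lesssim(r/R)^\mu K$ as well. Since $D_y(h)\lesssim R^{-\mu}K$ by \eqref{e:morrey}, we conclude that
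\[
|h-\bar a(z,r)\cdot\nabla U|_y\lesssim(r/R)^\mu K\qquad\text{for all }y\in B_r(z).
\]
This is the bound on the oscillation. The bound on $|h|_z$ follows by taking $r=R$, since $|\bar a(z,R)|\lesssim R^{-d/2}\|h\|_{B_{R+1}(z)}\leq K$.
\end{proof}

\begin{proposition}[Linear Estimates]\label{p:lin}
Let $d\leq2$. There is a $c>0$ such that, for all integers $k\geq0$ and $1\leq r\leq R:=\sqrt{1+k}$, and all $g$ with $\|g\|_\ul<\infty$,
\begin{equation}\label{e:kernel}
|S^kg|_z+(R/r)^\mu\osc_r(S^kg;z)\lesssim R^{-d}\sum_ye^{-c|y-z|/R}|g|_y.
\end{equation}
\end{proposition}

\begin{proof}
The case $k=0$ is trivial. For $k\geq1$, put $t=k/2$ and $\rho=\lceil\sqrt t\,\rceil$, so that $\rho$ is comparable to $R$. Let $f\in L^2$ be supported in the cubes indexed by $B_\rho(y)$. By \eqref{e:davies}, with the weight of scale $\rho$ centered at $z$, there is a $c>0$ such that
\[
\|e^{-sL}f\|_{B_{10\rho}(z)}\lesssim\lambda^2\|f\|_{L^2}\quad(t\leq s\leq2t),\qquad\lambda:=e^{-c|y-z|/\rho}.
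\]
Since $L\geq0$, we also have $\|\partial_s^2e^{-sL}f\|_{L^2}\lesssim t^{-2}\|f\|_{L^2}$ for $s\geq t$. Taylor's formula at $s=t$, with increment $\lambda t$, then gives
\[
t\|Le^{-tL}f\|_{B_{10\rho}(z)}\lesssim\lambda\|f\|_{L^2}.
\]
Lemma \ref{l:holder} now yields, for $r\leq\rho$,
\begin{equation}\label{e:half}
|e^{-tL}f|_z+(\rho/r)^\mu\osc_r(e^{-tL}f;z)\lesssim\rho^{-d/2}e^{-c|y-z|/\rho}\|f\|_{L^2}.
\end{equation}
By duality and self-adjointness, the bound on the first term shows that any $g$ supported in $Q_y$ satisfies
\[
\|e^{-tL}g\|_{B_\rho(y')}\lesssim\rho^{-d/2}e^{-c|y-y'|/\rho}|g|_y.
\]
Write $S^kg=e^{-tL}(e^{-tL}g)$, split $e^{-tL}g$ over the disjoint blocks $B_\rho(y')$ with $y'\in(2\rho+1)\Z^d$, and apply \eqref{e:half} to each piece. After decreasing $c$ and summing over $y$, this gives \eqref{e:kernel} for $r\leq\rho$. For $\rho<r\leq R$, the bound on the oscillation follows from the bound on the first term.
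\end{proof}

\section{Uniform Nonlinear Stability}\label{S:nonlinear}

We now combine the above estimates with a local modulation of the phase. The aim is to find coordinates in which the time-one map $\Phi$ of \eqref{e:pde} differs from $S$ by a term which is quadratic in the local distances $D_y$, however large the displacement is in comparison with them.

\subsection{Local Phases, Perturbation Equations \& Damping}

Fix a smooth non-negative partition of unity $\zeta_z=\zeta(\cdot-z)$ with $\operatorname{supp}\zeta_z\subset Q_z^*$, and let
\[
\mathcal U_\eps:=\{u:\|u-U\|_{W^{1,\infty}}\leq\eps\}.
\]
For $u\in\mathcal U_\eps$ and $c\in\R^d$, write $h^c:=u(\cdot-c)-U$. Given a small constant $c_0>0$, to be fixed in Appendix \ref{A:pert}, let $c_z=c_z(u)$ be any minimizer of $|h^c|_z$ over $|c|\leq c_0$. We define
\begin{equation}\label{e:Psi}
\Psi(u):=\sum_z\zeta_z\left(h^{c_z}+c_z\cdot\nabla U\right).
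\end{equation}
Thus $\Psi$ replaces each local translation by the corresponding linear mode. In particular, it maps $U(\cdot+c)$ to $c\cdot\nabla U$.

\begin{proposition}[Perturbation Equations]\label{p:pert}
Let $d\geq1$. There is an $\eps_0>0$ such that the following hold for $u\in\mathcal U_{\eps_0}$ and $v=\Psi(u)$.
\begin{itemize}
\item[(i)] We have $|c_z|\lesssim|u-U|_z$, and the norms of $v$ and $u-U$ are comparable, both in $\|\cdot\|_\ul$ and in $L^2$.
\item[(ii)] For every $z$,
\[
G_z(h^{c_z})+|v-c_z\cdot\nabla U|_z^2+\max_{|y-z|\leq1}|c_y-c_z|^2\lesssim H_z(v).
\]
\item[(iii)] If also $\Phi(u)\in\mathcal U_{\eps_0}$, then $\Psi(\Phi(u))=Sv+\mathcal N$, where $|\mathcal N|_z\lesssim H_z(v)$ for every $z$.
\end{itemize}
\end{proposition}

The proof is elementary and is given in Appendix \ref{A:pert}. For a solution $u(t)$ of \eqref{e:pde}, set
\[
v_j:=\Psi(u(j+1)),\qquad j=0,1,2,\ldots
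\]
As long as $u$ remains in $\mathcal U_{\eps_0}$ at these times, we have
\begin{equation}\label{e:rec}
v_{j+1}=Sv_j+\mathcal N_j,\qquad|\mathcal N_j|_z\lesssim H_z(v_j).
\end{equation}
The nonlinearity in \eqref{e:rec} has the same size as the dissipation in \eqref{e:onestep}. In an energy estimate it is multiplied by $v_j$, and so it can be absorbed whenever $v_j$ is uniformly small.

\begin{proposition}[Nonlinear Damping]\label{p:damp}
Let $d\geq1$. There is an $\eps_1>0$ with the following property. Suppose that \eqref{e:rec} and $\|v_j\|_\ul\leq\eps_1$ hold for $s\leq j<t$. Then, for all integers $r\geq1$ with $t-s\leq4r^2$,
\begin{equation}\label{e:carleson}
\sup_z\ r^{-d}\sum_{s\leq j<t}\ \sum_{y\in B_r(z)}|\mathcal N_j|_y\lesssim[v_s]_r^2.
\end{equation}
If $v_s\in L^2$, then, with no restriction on $t-s$,
\begin{equation}\label{e:globalL2}
\|v_t\|_{L^2}^2+\sum_{s\leq j\leq t}\sum_yD_y(v_j)^2\lesssim\|v_s\|_{L^2}^2.
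\end{equation}
\end{proposition}

\begin{proof}
Take the weight \eqref{e:weight}, let $a$ attain $\osc_r(v_s;z)$, and set $g_j=v_j-a\cdot\nabla U$. Then $g_{j+1}=Sg_j+\mathcal N_j$. By \eqref{e:chain} and \eqref{e:short}, $\|Sg_j\|_\ul\lesssim\eps_1$ and $\|\mathcal N_j\|_\ul\lesssim\eps_1^2$ for $s\leq j<t$. Put
\[
I_j:=\|\chi g_j\|_{L^2}^2,\qquad\Delta_j:=\sum_yw_yD_y(v_j)^2.
\]
By \eqref{e:rec} and \eqref{e:wH}, $\sum_yw_y|\mathcal N_j|_y\lesssim\Delta_j$. Consequently,
\[
I_{j+1}\leq\|\chi Sg_j\|_{L^2}^2+C\eps_1\Delta_j,\qquad\Delta_{j+1}\leq2\sum_yw_yD_y(Sg_j)^2+C\eps_1^2\Delta_j.
\]
For $\eps_1$ small, \eqref{e:onestep} then gives
\[
I_{j+1}+\frac{\kappa_1}2\Delta_{j+1}\leq(1+Cr^{-2})I_j+\frac{\kappa_1}4\Delta_j.
\]
In terms of $Y_j=I_j+\frac{\kappa_1}4\Delta_j$, this implies $Y_{j+1}+\frac{\kappa_1}4\Delta_{j+1}\leq(1+Cr^{-2})Y_j$. Since $\Delta_s\lesssim I_s$ and $t-s\leq4r^2$, we conclude that
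\[
I_t+\sum_{s\leq j\leq t}\Delta_j\lesssim I_s.
\]
Now $I_s\lesssim r^d[v_s]_r^2$ by \eqref{e:chain}, and $w_y\gtrsim1$ on $B_r(z)$. This proves \eqref{e:carleson}. The same argument with $r=\infty$ and $a=0$ proves \eqref{e:globalL2}.
\end{proof}

\subsection{Nonlinear Iteration}

Let $d\leq2$. For as long as the $v_j$ are defined, set
\[
M_t:=\max_{0\leq j\leq t}\left(\|v_j\|_\ul+\sup_{r\geq1}\Big(\frac{\sqrt{1+j}}r\Big)^\mu[v_j]_r\right).
\]

\begin{proposition}\label{p:induct}
There is a $C_0>0$ such that $M_0\leq C_0\|v_0\|_\ul$, and such that
\[
M_t\leq C_0\left(\|v_0\|_\ul+M_{t-1}^2\right)
\]
whenever $t\geq1$, \eqref{e:rec} holds for $0\leq j<t$, and $M_{t-1}\leq\eps_1$.
\end{proposition}

\begin{proof}
The first assertion is clear. For the second, we group the terms of Duhamel's formula according to their time lag:
\[
v_t=S^tv_0+\sum_{i\geq0:\ 4^i\leq t}\psi_i,\qquad\psi_i:=\sum_{\substack{j\geq0\\4^i\leq t-j<4^{i+1}}}S^{t-1-j}\mathcal N_j.
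\]
Proposition \ref{p:lin}, together with the trivial bound $[\,\cdot\,]_r\leq\|\cdot\|_\ul$ for large $r$, shows that
\[
\|S^tv_0\|_\ul+(\sqrt{1+t}/r)^\mu[S^tv_0]_r\lesssim\|v_0\|_\ul\qquad\text{for all }r\geq1.
\]

Let $\rho_i=2^i$, and let $s_i=\max(0,t-4^{i+1}+1)$ be the first index occurring in $\psi_i$. For each term of $\psi_i$, the radius $R=\sqrt{t-j}$ in \eqref{e:kernel} lies in $[\rho_i,2\rho_i)$. We sum \eqref{e:kernel} over $j$, cover $\Z^d$ by blocks of radius $\rho_i$, and apply \eqref{e:carleson} on each block. This gives
\[
\|\psi_i\|_\ul+(\rho_i/r)^\mu[\psi_i]_r\lesssim[v_{s_i}]_{\rho_i}^2
\]
for $r\leq\rho_i$. The same bound holds for $r>\rho_i$, because $[\psi_i]_r\leq\|\psi_i\|_\ul$.

Next, either $s_i\geq t/2$ or $\rho_i^2>t/8$. In both cases the definition of $M_{t-1}$ gives
\[
[v_{s_i}]_{\rho_i}\lesssim M_{t-1}\Big(\frac{\rho_i}{\sqrt{1+t}}\Big)^\mu.
\]
It follows that, for every $r\geq1$,
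\[
\|\psi_i\|_\ul+\Big(\frac{\sqrt{1+t}}r\Big)^\mu[\psi_i]_r\lesssim M_{t-1}^2\Big(\frac{\rho_i}{\sqrt{1+t}}\Big)^\mu.
\]
The sum of the right side over $\rho_i\leq\sqrt t$ is $\mathcal O(M_{t-1}^2)$. The same estimates apply at all earlier times, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{l:short} and Proposition \ref{p:pert}(i), if $E_0$ is small then $u(1)\in\mathcal U_{\eps_0}$ and $\|v_0\|_\ul\leq C_1E_0$. Suppose that $u(1),\ldots,u(t)\in\mathcal U_{\eps_0}$ for some integer $t\geq1$, and that $M_{t-1}\leq2C_0C_1E_0$. Then $\|u(t)-U\|_\ul\lesssim E_0$. By Lemma \ref{l:short}, the solution continues to time $t+1$, and $\|u(t+1)-U\|_{W^{1,\infty}}\lesssim E_0$. For $E_0$ small, independently of $t$, it follows that $u(t+1)\in\mathcal U_{\eps_0}$, and Proposition \ref{p:induct} gives $M_t\leq2C_0C_1E_0$. By induction, the solution is global, $\|u(t)-U\|_{L^\infty}\lesssim E_0$ for all real $t\geq0$, and
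\begin{equation}\label{e:final}
[v_j]_r\lesssim E_0\Big(\frac r{\sqrt{1+j}}\Big)^\mu\qquad(j\geq0,\ r\geq1).
\end{equation}

For $t<2$ we take $\phi=0$. For $j+2\leq t<j+3$ we take
\[
\phi(\cdot,t):=\sum_z\zeta_zc_z,\qquad c_z=c_z(u(j+1)).
\]
Then $|\phi|\lesssim E_0$, which completes the proof of \eqref{e:main1}. Since $H_z(v_j)\lesssim[v_j]_1^2$, Proposition \ref{p:pert}(ii) shows that $|\nabla\phi|+|\phi-c_z|\lesssim[v_j]_1$ on $Q_z$. The same proposition, with Lemma \ref{l:short} applied to $u(\cdot-c_z,\cdot)$ starting from time $j+1$, gives
\[
\|u(\cdot-c_z,t)-U\|_{L^\infty(Q_z)}\lesssim[v_j]_1.
\]
As $\nabla u(t)$ is bounded, \eqref{e:main2} follows from \eqref{e:final}.

Finally, $|v_j-c_z\cdot\nabla U|_z\lesssim[v_j]_1$ and Assumption \ref{a:exist} imply that $|c_y-c_z|\lesssim[v_j]_r$ whenever $|y-z|\leq r$. This gives \eqref{e:main3} for $|x-x'|\geq1$. For $|x-x'|\leq1$, it follows from the bound on $\nabla\phi$.
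\end{proof}

\begin{proof}[Proof of Corollary \ref{c:periodic}]
Let $T=\lambda N^2$ with $\lambda\geq2$, and put $b_1=\phi(0,T)$. By \eqref{e:main2} and \eqref{e:main3},
\[
|u(x-b_1,T)-U(x)|\lesssim\lambda^{-\mu/2}E_0\qquad\text{for }|x|\leq N,
\]
and hence for all $x$ by periodicity. Fix $\lambda$ so large that the left side is at most $E_0/2$. We may then apply Theorem \ref{T:main} to the periodic initial data $u(\cdot-b_1,T)$, and repeat. This produces shifts $b_k$ with $|b_k|\lesssim2^{-k}E_0$ such that
\[
\|u(\cdot-b_1-\cdots-b_k,t)-U\|_{L^\infty}\lesssim2^{-k}E_0\qquad\text{for }t\geq kT.
\]
The result follows with $c_\infty=\sum_kb_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:L2}]
Now $d$ is arbitrary, and $\|v_0\|_{L^2}\lesssim E_0$. Since $\|v_j\|_\ul\leq\|v_j\|_{L^2}$, we may repeat the induction in the proof of Theorem \ref{T:main} with \eqref{e:globalL2} in place of Proposition \ref{p:induct}. This gives global existence, the bound $\|u(t)-U\|_{L^2\cap L^\infty}\lesssim E_0$, and $\sup_yD_y(v_j)\to0$. Each block $B_r(z)$ contains a point $y$ with $|v_j|_y\leq r^{-d/2}\|v_j\|_{L^2}$. By \eqref{e:neighbor}, therefore,
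\[
\|v_j\|_\ul\lesssim r^{-d/2}E_0+r\sup_yD_y(v_j)\qquad\text{for every }r\geq1.
\]
Hence $\|v_j\|_\ul\to0$, and Lemma \ref{l:short} gives $\|u(t)-U\|_{L^\infty}\to0$.
\end{proof}

\section{Examples \& Failure in Higher Dimensions}\label{S:counter}

We construct a crystal which is cut into cones by finitely many pinned interfaces, and whose elastic stiffness can be varied from cone to cone. In this section, $X:X'$ denotes the Frobenius product of $d\times d$ matrices, and constants may depend on the example.

\subsection{A Family of Elastically Stable Patterns}

Let $d\geq2$. Fix a finite set $\mathcal V\subset\Z^d\setminus\{0\}$, a constant $k>0$, a smooth bounded map $\mathsf B:\R^{\mathcal V}\to\R^{d\times d}$, and a function $0\leq b\in C_c^\infty((-1,1))$ with $b(0)>0$. The unknowns are $Z_j\in\C$ and $P_j\in\C^d$ for $1\leq j\leq d$, and $\sigma_\nu\in\R$ for $\nu\in\mathcal V$. We use the following notation:
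\begin{itemize}
\item $\nabla_j:=\nabla-ie_j$, where $e_j$ is the $j$th coordinate vector;
\item $Z^\nu:=\prod_jZ_j^{\nu_j}$, where a negative power of $Z_j$ stands for the corresponding positive power of $\bar Z_j$;
\item $\Im(\bar ZP)$ is the matrix with rows $\Im(\bar Z_jP_j)$.
\end{itemize}
Consider the $L^2$ gradient flow of the energy with density
\begin{equation}\label{e:energy}
\begin{aligned}
&\frac12\sum_j\Big(|\nabla_jZ_j|^2+k|\nabla_jZ_j-P_j|^2+|\nabla_jP_j|^2+\tfrac12(|Z_j|^2-1)^2\Big)+\frac12\big(\mathsf B(\sigma):\Im(\bar ZP)\big)^2\\
&\qquad+\frac12\sum_\nu\Big(|\nabla\sigma_\nu|^2+|\nu|^2(1-\sigma_\nu^2)^2+b(\sigma_\nu)\big[\Im(Z^\nu e^{-i\artanh\sigma_\nu})\big]^2\Big),
\end{aligned}
\end{equation}
where the last term is zero for $|\sigma_\nu|\geq1$. The terms containing derivatives form a quadratic form with constant coefficients and positive diagonal principal part, and the remaining terms form a smooth potential. In real coordinates, the flow is thus of the form \eqref{e:pde} with $m=1$.

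\begin{lemma}\label{l:example}
The function $U$ given by $Z_j=e^{ix_j}$, $P_j=0$ and $\sigma_\nu=\tanh(\nu\cdot x)$ satisfies Assumption \ref{a:exist} and is elastically stable.
\end{lemma}

\begin{proof}
The function $\tanh(\nu\cdot x)$ is a critical point of the first two terms of the sum over $\nu$. Every other term in \eqref{e:energy} vanishes to second order at $U$. Hence $U$ is stationary. The components $Z_j$ give $|a\cdot\nabla U|\geq|a|$, so Assumption \ref{a:exist} holds.

Write the components of a perturbation $v$ as
\[
e^{ix_j}(\varrho_j+i\theta_j),\qquad e^{ix_j}(\pi_j+ip_j),\qquad\sech^2(\nu\cdot x)\,\tau_\nu,
\]
with $\varrho,\theta\in\R^d$, $\pi,p\in\R^{d\times d}$ and $\tau_\nu\in\R$. The function $\sech^2(\nu\cdot x)$ is a positive solution of the linearized equation of the uncoupled kink. Using the corresponding ground state representation, we compute
\begin{equation}\label{e:form}
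\begin{aligned}
\langle Lv,v\rangle=\int\Big\{&|\nabla\varrho|^2+k|\nabla\varrho-\pi|^2+|\nabla\pi|^2+2|\varrho|^2\\
&+|\nabla\theta|^2+k|\nabla\theta-p|^2+|\nabla p|^2+(\mathsf B(\sigma):p)^2\\
&+\sum_\nu\Big(\sech^4(\nu\cdot x)|\nabla\tau_\nu|^2+b(\sigma_\nu)(\tau_\nu-\nu\cdot\theta)^2\Big)\Big\}\,dx.
\end{aligned}
\end{equation}
Take $\phi=\theta$ in \eqref{e:elastic}. The non-zero components of $v-\phi\cdot\nabla U$ are $\varrho$, $\pi$, $p$ and $\sech^2(\nu\cdot x)(\tau_\nu-\nu\cdot\theta)$. The first three, as well as $\nabla\theta$, are controlled in $L^2$ by \eqref{e:form}. For the last, Hardy's inequality for exponential weights gives
\[
\int_\R\sech^4(s)\,(g-g(0))^2\,ds\lesssim\int_\R\sech^4(s)\,(g')^2\,ds,
\]
and hence
\[
\int_\R\sech^4(s)\,g^2\,ds\lesssim\int_\R\Big(\sech^4(s)\,(g')^2+b(\tanh s)\,g^2\Big)ds.
\]
Applying this to $g=\tau_\nu-\nu\cdot\theta$ on each line parallel to $\nu$ completes the proof.
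\end{proof}

If $\mathcal V$ spans $\R^d$, then $U$ is not periodic in any direction. For $d=2$, these patterns are explicit instances of Theorem \ref{T:main}.

\subsection{A Piecewise Constant Version of De Giorgi's Example}

Let $d\geq3$. For $\omega=x/|x|$ in the unit sphere $\mathbb S$, set
\[
\mathsf B_0(\omega):=(d-2)I+d\,\omega\otimes\omega,\qquad\mathsf a_0(\omega)[X,X']:=X:X'+(\mathsf B_0(\omega):X)(\mathsf B_0(\omega):X').
\]
Note that $|\mathsf B_0(\omega)|$ does not depend on $\omega$. By direct substitution, the vector field $x|x|^{-\gamma}$ solves $\operatorname{div}(\mathsf a_0\nabla\varphi)=0$ for $x\neq0$ provided that $\gamma(d-\gamma)=(d-1)^2(d-2\gamma)^2$. As in \cite{DG}, we take the root
\[
\gamma=\frac d2\left(1-\frac1{\sqrt{(2d-2)^2+1}}\right)\in\Big(1,\frac d2\Big).
\]

\begin{lemma}\label{l:singular}
If $\mathsf a=\mathsf a(\omega)$ is sufficiently close to $\mathsf a_0$ in $L^\infty(\mathbb S)$, then $\operatorname{div}(\mathsf a\nabla\varphi)=0$ has a weak solution $\varphi_0=|x|^s\Theta(\omega)\in H^1_{\rm loc}(\R^d;\C^d)$, where $\Theta\neq0$ is continuous and $1-d/2<\Re s<0$.
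\end{lemma}

\begin{proof}
Fix $q>d$, and let $\nabla_T$ denote the tangential gradient on $\mathbb S$. The function $|x|^s\Theta$ solves the equation away from the origin precisely when $\mathcal P_{\mathsf a}(s)\Theta=0$, where $\mathcal P_{\mathsf a}(s):W^{1,q}(\mathbb S)\to W^{-1,q}(\mathbb S)$ is defined by
\[
\langle\mathcal P_{\mathsf a}(s)\Theta,\Theta'\rangle=\int_{\mathbb S}\mathsf a\big[s\Theta\otimes\omega+\nabla_T\Theta,\ (2-d-s)\Theta'\otimes\omega+\nabla_T\Theta'\big]\,d\omega.
\]
The operators $\mathcal P_{\mathsf a_0}(s)$ are strongly elliptic with smooth coefficients, so they are Fredholm of index zero. At $s=1-d/2$ the form is coercive, so the operator is invertible there. By the analytic Fredholm theorem, the points where $\mathcal P_{\mathsf a_0}(s)$ is not invertible are isolated, and $s_0=1-\gamma$ is one of them. Choose a closed disc $\Omega$ centered at $s_0$, contained in the strip $1-d/2<\Re s<0$, and containing no other such point.

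If $\mathsf a$ is close to $\mathsf a_0$, then $\mathcal P_{\mathsf a}(s)$ is Fredholm of index zero on $\Omega$, and it is invertible on $\partial\Omega$ with a bound independent of $\mathsf a$. Were it invertible on all of $\Omega$, the maximum principle would give the same bound for $\mathcal P_{\mathsf a}(s_0)^{-1}$. For $\|\mathsf a-\mathsf a_0\|_{L^\infty}$ small, a Neumann series would then invert $\mathcal P_{\mathsf a_0}(s_0)$, which is impossible. Hence $\mathcal P_{\mathsf a}(s)$ has a non-zero kernel element $\Theta\in W^{1,q}\subset C^0$ for some $s\in\Omega$. Since $\Re s>1-d/2$, we have $\varphi_0\in H^1_{\rm loc}$. The equation holds across the origin because a point has zero capacity.
\end{proof}

Given $\eta>0$, compactness provides a finite set $\mathcal V\subset\Z^d\setminus\{0\}$ such that any two unit vectors at distance at least $\eta$ are strictly separated by one of the hyperplanes $\nu^\perp$, $\nu\in\mathcal V$. These hyperplanes cut $\R^d$ into finitely many open cones $\mathcal C$. Pick a unit vector $\omega_{\mathcal C}$ in each, and define $\mathsf a:=\mathsf a_0(\omega_{\mathcal C})$ on $\mathcal C$. We fix $\eta$ so small that Lemma \ref{l:singular} applies. In \eqref{e:energy} we now choose $k=2|\mathsf B_0|^2$, and any smooth bounded $\mathsf B$ with
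\[
\mathsf B\big((\operatorname{sgn}(\nu\cdot\omega_{\mathcal C}))_{\nu\in\mathcal V}\big)=\sqrt2\,\mathsf B_0(\omega_{\mathcal C})\qquad\text{for every }\mathcal C.
\]

\begin{proof}[Proof of Theorem \ref{T:counter}]
Suppose, to the contrary, that $\|e^{-tL}h\|_{L^\infty}\leq M\|h\|_{L^\infty}$ for all $t>0$ and $h\in C_c^\infty$. Let $\mathcal T:=(1-\operatorname{div}\mathsf a\nabla)^{-1}$ on $L^2(\R^d;\R^d)$. We first show, by passing to large scales, that
\begin{equation}\label{e:Tbound}
\|\mathcal Tg\|_{L^\infty}\leq M\|g\|_{L^\infty}\qquad\text{for all }g\in C_c^\infty.
\end{equation}

For $R\geq1$, let $h_R$ be the perturbation with $\theta=g(x/R)$ and all other components zero, and set
\[
v:=R^{-2}(R^{-2}+L)^{-1}h_R=R^{-2}\int_0^\infty e^{-t/R^2}e^{-tL}h_R\,dt.
\]
Then
\[
\|v\|_{L^\infty}\leq M\|g\|_{L^\infty}\quad\text{and}\quad R^{-2}\|v\|_{L^2}^2+\langle Lv,v\rangle\lesssim R^{d-2}.
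\]
By \eqref{e:form}, the rescaled components $\theta(R\,\cdot)$ and $Rp(R\,\cdot)$ of $v$ are bounded in $H^1$ and $L^2$, respectively. Along a sequence $R\to\infty$ they converge weakly to limits $\varphi$ and $p_\infty$, with $\|\varphi\|_{L^\infty}\leq M\|g\|_{L^\infty}$.

For $\psi,\Xi\in C_c^\infty$, we test the equation for $v$ against the perturbation with components
\[
\theta'=\psi(x/R),\qquad p'=R^{-1}\Xi(x/R),\qquad\tau_\nu'=\nu\cdot\theta',\qquad\varrho'=\pi'=0.
\]
The terms containing $b$ vanish identically. Moreover,
\[
R^{-2}\|p'\|_{L^2}^2+\|\nabla p'\|_{L^2}^2+\sum_\nu\int\sech^4(\nu\cdot x)\left(R^{-2}|\tau_\nu'|^2+|\nabla\tau_\nu'|^2\right)dx\lesssim R^{d-3},
\]
so that, by the Cauchy--Schwarz inequality, the corresponding terms contribute $o(R^{d-2})$. Finally, $\mathsf B(\sigma(R\,\cdot))$ converges boundedly and almost everywhere to the function $\mathsf B_\infty$ which equals $\sqrt2\,\mathsf B_0(\omega_{\mathcal C})$ on $\mathcal C$. Dividing by $R^{d-2}$ and letting $R\to\infty$, we arrive at
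\[
\int\varphi\cdot\psi+\nabla\varphi:\nabla\psi+k(\nabla\varphi-p_\infty):(\nabla\psi-\Xi)+(\mathsf B_\infty:p_\infty)(\mathsf B_\infty:\Xi)=\int g\cdot\psi.
\]
Taking $\psi=0$, and recalling that $k=|\mathsf B_\infty|^2$, we find
\[
k(\nabla\varphi-p_\infty)=(\mathsf B_\infty:p_\infty)\mathsf B_\infty=\tfrac12(\mathsf B_\infty:\nabla\varphi)\mathsf B_\infty.
\]
Taking $\Xi=0$ then shows that $\varphi=\mathcal Tg$, which proves \eqref{e:Tbound}.

By approximation, \eqref{e:Tbound} extends to $L^2\cap L^\infty$. By the Sobolev inequality, $\mathcal T$ also maps $L^2$ to $L^{2d/(d-2)}$. By interpolation, it maps $L^q$ to $L^{\tilde q}$ for $2\leq q<\infty$, where $\tilde q=qd/(d-2)$. Since $\mathcal T$ is symmetric, it is then bounded on $L^1$ and from $L^{\tilde q'}$ to $L^{q'}$, where primes denote conjugate exponents.

Let $\mathbb B$ be the unit ball, and let $\varphi_0$ be as in Lemma \ref{l:singular}. Then $\varphi_0$ is bounded outside $\mathbb B$, and $\varphi_0\in L^q(\mathbb B)$ if and only if $q<q_0:=d/|\Re s|$. Since $q_0>2$, we may choose $2\leq q<q_0<\tilde q$. For $g\in C_c^\infty(\mathbb B)$, the function $\mathcal Tg$ decays exponentially in $H^1$, by the usual weighted energy estimate. We may therefore test its equation against $\varphi_0$, and the equation for $\varphi_0$ against it. This gives
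\[
\left|\int\varphi_0\cdot g\right|=\left|\int\varphi_0\cdot\mathcal Tg\right|\leq\|\varphi_0\|_{L^q(\mathbb B)}\|\mathcal Tg\|_{L^{q'}}+\|\varphi_0\|_{L^\infty(\R^d\setminus\mathbb B)}\|\mathcal Tg\|_{L^1}\lesssim\|g\|_{L^{\tilde q'}}.
\]
Hence $\varphi_0\in L^{\tilde q}(\mathbb B)$, a contradiction. This proves the first assertion.

If \eqref{e:main1} held, we could apply it to $u_0=U+\lambda h$, divide by $\lambda$, and let $\lambda\to0^+$ with $t$ fixed. This would give $\|e^{-tL}h\|_{L^\infty}\leq C\|h\|_{L^\infty}$ for all $t$ and $h$, which we have just excluded.
\end{proof}

\appendix
\section{Derivation of the Perturbation Equations}\label{A:pert}

Here we prove Proposition \ref{p:pert}. Let $u\in\mathcal U_\eps$. For $|c|,|c'|\leq c_0$ we have the pointwise expansion
\begin{equation}\label{e:shift}
h^c-h^{c'}=-(c-c')\cdot\nabla U+\mathcal O\big((\eps+|c|+|c'|)|c-c'|\big).
\end{equation}
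We fix $c_0\leq1/2$ so small that, for $\eps\leq c_0$, Assumption \ref{a:exist} and \eqref{e:shift} imply $|c-c'|\lesssim|h^c|_z+|h^{c'}|_z$. By the minimality of $c_z$, it follows that
\begin{equation}\label{e:cclose}
|c-c_z|\lesssim|h^c|_z\qquad\text{for all }|c|\leq c_0.
\end{equation}
In particular, $|c_z|\lesssim|u-U|_z\leq\eps$.

For any such $c$, put $b_y=c-c_y$. Then $h^{c_y}=(U+h^c)(\cdot+b_y)-U$, and so \eqref{e:Psi} can be rewritten as
\begin{equation}\label{e:identity}
\Psi(u)=c\cdot\nabla U+h^c+\sum_y\zeta_ye_y,\qquad e_y=h^c(\cdot+b_y)-h^c+\mathcal O(|b_y|^2).
\end{equation}
If $|c|\lesssim\eps$, then $\|h^c\|_{W^{1,\infty}}\lesssim\eps$, and hence $|e_y|\lesssim\eps|b_y|$.

\medskip\noindent
\emph{Proof of (i).} Taking $c=0$ in \eqref{e:identity} gives
\[
|\Psi(u)-(u-U)|_z\lesssim\eps\max_{|y-z|\leq1}|u-U|_y,
\]
which proves (i) for $\eps$ small.

\medskip\noindent
\emph{Proof of (ii).} Set $\delta_z=\|h^{c_z}\|_{L^2(Q_z^*)}$ and $\delta_z^*=\max_{|y-z|\leq1}\delta_y$. By \eqref{e:cclose},
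\begin{equation}\label{e:cneighbor}
|c_y-c_z|\lesssim\delta_z\qquad\text{if }|y-z|\leq1.
\end{equation}
Fix $z$, and let $h=h^{c_z}$. Only indices with $|y-z|\leq2$ contribute to \eqref{e:identity} on $Q_z^*$, so that
\begin{equation}\label{e:vlocal}
v=c_z\cdot\nabla U+h+\mathcal O(\eps\delta_z^*)\qquad\text{on }Q_z^*.
\end{equation}
Thus $D_z(h)\leq D_z(v)+C\eps\delta_z^*$.

Let $a=a_z(h)$, which is $\mathcal O(\eps)$. By the minimality of $c_z$ and \eqref{e:shift},
\[
|h|_z\leq|h^{c_z+a}|_z\leq D_z(h)+C\eps|a|.
\]
On the other hand, $\sqrt\kappa\,|a|\leq|a\cdot\nabla U|_z\leq|h|_z+D_z(h)$. For $\eps$ small it follows that $|a|\lesssim D_z(h)$, and therefore
\[
\delta_z\leq D_z(h)+C|a|\lesssim D_z(v)+\eps\delta_z^*.
\]
We square this inequality, sum it against an exponential weight, and absorb the last term, which is legitimate because the $\delta_y$ are bounded. The result is
\[
\sum_ye^{-|y-z|}\delta_y^2\lesssim H_z(v).
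\]
In view of \eqref{e:cneighbor} and \eqref{e:vlocal}, this bounds the last two terms in (ii). For the first, note that $|h^{c_z}|_y\leq\delta_y+C|c_y-c_z|$, and apply \eqref{e:cneighbor} and \eqref{e:path}.

\medskip\noindent
\emph{Proof of (iii).} Fix $z$, and let $c=c_z(u)$, $h=u(\cdot-c)-U$ and $G=G_z(h)$. By (ii), it suffices to show that $|\mathcal N|_z\lesssim G$.

Since $\Phi$ commutes with translations,
\[
h_1:=\Phi(u)(\cdot-c)-U=\Phi(U+h)-U.
\]
By Lemma \ref{l:short}, $h_1=Sh+\mathcal O(G)$ on $Q_z$, and $h_1=\mathcal O(G^{1/2})$ in $W^{1,\infty}$ on any fixed neighborhood of $Q_z$. We apply \eqref{e:identity} to $\Phi(u)$ with this same $c$. By \eqref{e:cclose}, the shifts $b_y$ which contribute on $Q_z$ are $\mathcal O(G^{1/2})$, so the corresponding errors $e_y$ are $\mathcal O(G)$ there. Hence
\begin{equation}\label{e:after}
\Psi(\Phi(u))=c\cdot\nabla U+Sh+\mathcal O(G)\qquad\text{on }Q_z.
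\end{equation}

Next, applying $S$ to \eqref{e:identity} for $u$ itself, we have
\[
Sv=c\cdot\nabla U+Sh+\sum_yS(\zeta_ye_y),\qquad|b_y|\lesssim|h|_y.
\]
Let $\Gamma(x,x')$ be the kernel of $S$. By self-adjointness, \eqref{e:Gamma} also bounds its gradient in $x'$. For $x\in Q_z$, put $f_y(x')=\Gamma(x,x')\zeta_y(x')$. Moving the shift from $h$ onto the kernel, we get
\[
\left|\int f_y\,\big(h(\cdot+b_y)-h\big)\right|=\left|\int\big(f_y(\cdot-b_y)-f_y\big)\,h\right|\lesssim e^{-3|y-z|}|b_y|\sum_{|y'-y|\leq2}|h|_{y'}.
\]
The remaining part of $e_y$ contributes $\mathcal O(e^{-3|y-z|}|b_y|^2)$. Summing over $y$ gives $Sv=c\cdot\nabla U+Sh+\mathcal O(G)$ on $Q_z$. Comparison with \eqref{e:after} completes the proof.\qed

\end{document}
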